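\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\lnorm}[1]{\|#1\|_{d,q}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Uniform regularity of the time constant\\ for first passage percolation in the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

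\noindent
{\bf Abstract:} Let $\Sigma$ be the Boolean model of $\R^d$, $d\ge2$, driven by a finite measure $\nu$ on the radii, and let $\mu(\nu)$ be the time constant of a traveler who spends time only outside $\Sigma$. Gou\'er\'e and Th\'eret estimated the variations of $\mu$ among models dominated by a fixed one, which has to satisfy a greedy condition and to have a positive time constant. We remove all these assumptions. We prove that a fixed power of $\mu$ is a Lipschitz function of the radii for the Lorentz norm $L^{d,2d/(d+1)}$, with constants depending only on $d$, and that this norm is optimal. In particular $\mu$ is uniformly H\"older continuous, including at the percolation threshold. We also give necessary and sufficient conditions for the positivity of $\mu(\nu)$ and for the convergence of $\mu$ along a weakly convergent sequence of measures. The main tool is a bound on the length of geodesics which is polynomial in $1/\mu$ and does not otherwise depend on $\nu$.

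\section{Introduction and main results}

\subsection{The Boolean model}

Throughout the paper $d\ge2$. Given a finite measure $\nu$ on $(0,+\infty)$, possibly zero, let $\xi$ be a Poisson point process on $\R^d\times(0,+\infty)$ with intensity $dx\otimes\nu$. We identify a point $(x,r)$ of $\xi$ with the open Euclidean ball $B(x,r)$. The union $\Sigma$ of these balls is the Boolean model driven by $\nu$; see \cite{LP,MR}. We write $\bar\nu(r)=\nu([r,+\infty))$. Almost surely $\Sigma=\R^d$, unless
\begin{equation}\label{e:moment}
\int r^d\,\nu(dr)<\infty .
\end{equation}

\subsection{Paths}

By a path we mean a polygonal curve of $\R^d$ with finitely many segments. The Euclidean norm is denoted by $|\cdot|$, the length of a path $\gamma$ by $\ell(\gamma)$, and the canonical basis by $e_1,\dots,e_d$.

\subsection{First passage percolation in the Boolean model}

\subsubsection{Model}

The travel time $\tau(\gamma)$ of a path is the length of its part outside $\Sigma$. For two points, or two sets, $T(\cdot,\cdot)$ is the infimum of $\tau$ over the paths which join them. This model appears implicitly in the work of Gou\'er\'e and Marchand \cite{GM}. It was studied by Gou\'er\'e and Th\'eret in \cite{GT17,GT22}.

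\subsubsection{Time constant}

Set $h_\nu(s)=\E[T(0,se_1)]$ for $s\ge0$. This function is subadditive and $h_\nu(s)\le s$.

\begin{theorem}[\cite{GT17}]\label{t:kingman}
As $|x|\to\infty$, the ratio $T(0,x)/|x|$ converges almost surely and in $L^1$ to the constant
\[
\mu(\nu)=\inf_{s>0}\frac{h_\nu(s)}s\in[0,1].
\]
\end{theorem}

When \eqref{e:moment} fails, this holds trivially with $\mu(\nu)=0$.

\subsubsection{Positivity of the time constant}

The measure $\nu$ is called {\em strongly subcritical} if the probability that some path inside $\Sigma$ joins $B(0,r)$ to $B(0,2r)^c$ tends to $0$ as $r\to\infty$. The {\em greedy condition}, which goes back to Martin \cite{Martin}, is
\begin{equation}\label{e:greedy}
\int_0^\infty\bar\nu(r)^{1/d}\,dr<\infty .
\end{equation}

\begin{theorem}[\cite{GT17}]\label{t:gt17}
Under \eqref{e:greedy}, $\mu(\nu)>0$ if and only if $\nu$ is strongly subcritical.
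\end{theorem}

Condition \eqref{e:greedy} is stronger than \eqref{e:moment}. What happens between the two is left open in \cite{GT22}. The answer involves the quantity
\begin{equation}\label{e:Phi}
\Phi(\nu)=\int_0^\infty\big(r^d\,\bar\nu(r)\big)^{\theta}\,\frac{dr}r,\qquad\text{where }\theta=\frac2{d+1}.
\end{equation}
It was recently identified by Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2} as the one which governs the linear growth of last passage times and of greedy lattice animals.

\subsection{Main results}

\subsubsection{Goal}

We look for a modulus of continuity of $\nu\mapsto\mu(\nu)$ which is valid for all measures at once. Here is the simplest instance of what we obtain. For balls of radius $1$ and intensity $\lambda$, there is $A=A(d)$ such that $\mu^A$ is a Lipschitz function of $\lambda^{1/d}$ on the whole of $[0,+\infty)$. Thus, in every dimension, $\mu$ is bounded by a positive power of the distance to the critical intensity. The general statement is expressed through the coupling of \cite{GT22}.

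\subsubsection{Couplings and notations}

A measurable map $\cR:(0,+\infty)\to[0,+\infty)$ is {\em admissible} if $\{\cR>0\}$ has finite Lebesgue measure. Let $\nu^\cR$ be the image under $\cR$ of the Lebesgue measure on $\{\cR>0\}$, and write $\mu(\cR)=\mu(\nu^\cR)$. Given one Poisson point process $\Xi$ on $\R^d\times(0,+\infty)$ with Lebesgue intensity, the balls $B(x,\cR(u))$ with $(x,u)\in\Xi$ and $\cR(u)>0$ form a process $\xi^\cR$ driven by $\nu^\cR$. In particular $\mu(\cR)$ is non-increasing in $\cR$. Every finite measure $\nu$ is of the form $\nu^\cR$: one can take
\[
\cR_\nu(u)=\sup\{r>0:\bar\nu(r)\ge u\},\qquad\text{with }\sup\emptyset=0.
\]
The following statement gathers Theorems 3 and 5 of the arXiv version of \cite{GT22}.

\begin{theorem}[\cite{GT22}]\label{t:gt22}
Let $\hat\cR$ be an admissible map such that $\nu^{\hat\cR}$ satisfies \eqref{e:greedy}.
\begin{enumerate}
\item If $\mu(\hat\cR)>0$, there is $C(d,\hat\cR)$ such that, for all admissible $\cR_1,\cR_2\le\hat\cR$,
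\[
|\mu(\cR_1)-\mu(\cR_2)|\le C(d,\hat\cR)\int_0^\infty\nu^{|\cR_1-\cR_2|}([r,+\infty))^{1/d}\,dr .
\]
\item If $\cR$ and the $\cR_n$ are admissible, at most $\hat\cR$, and $\cR_n\to\cR$ almost everywhere, then $\mu(\cR_n)\to\mu(\cR)$.
\end{enumerate}
\end{theorem}

Set $q=d\theta=2d/(d+1)\in(1,2)$ and
\[
\lnorm{\cR}=\Phi(\nu^{|\cR|})^{1/q}\in[0,+\infty].
\]
This is the usual quasi-norm of the Lorentz space $L^{d,q}(0,+\infty)$. It is positively homogeneous and non-decreasing in $|\cR|$. The integral $I$ in \eqref{e:greedy} corresponds to $L^{d,1}$, and the one in \eqref{e:moment} to $L^{d,d}$. Since $r\bar\nu(r)^{1/d}\le I$ for all $r$, we have
\begin{equation}\label{e:compare}
\Phi(\nu)^{1/q}=\left(\int_0^\infty\big(r\bar\nu(r)^{1/d}\big)^{q-1}\bar\nu(r)^{1/d}\,dr\right)^{1/q}\le\int_0^\infty\bar\nu(r)^{1/d}\,dr .
\end{equation}

Unless stated otherwise, $c,C,C_1,C_2,\dots$ are positive constants which depend only on $d$. The values of $c$ and $C$ may change from one occurrence to the next.

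\subsubsection{Main results}

\begin{theorem}\label{t:main}
There exist $A=A(d)\ge1$ and $C=C(d)$ such that, for all admissible maps $\cR_1$ and $\cR_2$,
\[
\big|\mu(\cR_1)^A-\mu(\cR_2)^A\big|\le C\,\lnorm{\cR_1-\cR_2}.
\]
\end{theorem}

\begin{corollary}\label{c:main}
For all admissible maps $\cR_1$ and $\cR_2$,
\[
|\mu(\cR_1)-\mu(\cR_2)|\le C\,\lnorm{\cR_1-\cR_2}^{1/A}.
\]
If at least one of the two time constants is positive, then also
\[
|\mu(\cR_1)-\mu(\cR_2)|\le C\max\big(\mu(\cR_1),\mu(\cR_2)\big)^{1-A}\,\lnorm{\cR_1-\cR_2}.
\]
\end{corollary}

By \eqref{e:compare}, the second bound contains Item 1 of Theorem \ref{t:gt22}, with the constant $C\mu(\hat\cR)^{1-A}$. The first bound does not degenerate at the percolation threshold, which gives the next result.

\begin{corollary}\label{c:intensity}
Assume $0<\Phi(\nu)<\infty$. For all $\lambda,\lambda'\ge0$,
\[
\big|\mu(\lambda\nu)^A-\mu(\lambda'\nu)^A\big|\le C\,\Phi(\nu)^{1/q}\,\big|\lambda^{1/d}-(\lambda')^{1/d}\big| .
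\]
If $\hat\lambda_c$ is the supremum of the $\lambda$ such that $\lambda\nu$ is strongly subcritical, then $\mu(\lambda\nu)\le C(d,\nu)\,(\hat\lambda_c-\lambda)^{1/A}$ for $\lambda\le\hat\lambda_c$.
\end{corollary}

\paragraph{Plan of the proof of Theorem \ref{t:main}.}
The starting point is that of \cite{GT22}. If $\cR_1\le\cR_2$, we evaluate a geodesic of the second model in the first one. The loss is at most twice the sum of the differences of radii along the geodesic, and greedy path estimates bound this sum by a multiple of $\lnorm{\cR_2-\cR_1}$ times the length. The new ingredient is Theorem \ref{t:length}, which bounds the length by $C\mu(\cR_2)^{-A}$ times the travel time. This gives a differential inequality for $\mu$ along the segment from $\cR_1$ to $\cR_2$, which we integrate.

\bigskip

The next three results show that $\Phi$ is the exact quantity for this model.

\begin{theorem}\label{t:positive}
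Let $\nu$ be any finite measure on $(0,+\infty)$. Then $\mu(\nu)>0$ if and only if $\nu$ is strongly subcritical and $\Phi(\nu)<\infty$.
\end{theorem}

For example, suppose that $\bar\nu(r)$ is of order $r^{-d}(\ln r)^{-\beta}$ for large $r$. Then \eqref{e:moment} means $\beta>1$, \eqref{e:greedy} means $\beta>d$, and $\Phi(\nu)<\infty$ means $\beta>(d+1)/2$. Under \eqref{e:moment}, $\lambda\nu$ is strongly subcritical for small $\lambda$ (see \cite{Gouere} and \cite[Appendix B]{GT22}). For such $\lambda>0$, the time constant is zero if $1<\beta\le(d+1)/2$, and it is positive if $\beta>(d+1)/2$. Both behaviors therefore occur in the regime left open in \cite{GT22}.

\begin{theorem}\label{t:sequence}
Let $(\nu_n)_n$ be finite measures on $(0,+\infty)$ which converge weakly to a finite measure $\nu$.
\begin{enumerate}
\item If $\mu(\nu)=0$, then $\mu(\nu_n)\to0$.
\item If $\mu(\nu)>0$, then $\mu(\nu_n)\to\mu(\nu)$ if and only if $\Phi(\nu_n)\to\Phi(\nu)$.
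\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:order}
For every finite measure $\nu$ on $(0,+\infty)$,
\[
c\min(\Phi(\nu),1)\le1-\mu(\nu)\le C\,\Phi(\nu).
\]
\end{theorem}

For balls of a single radius, Theorem \ref{t:order} is due to Basdevant, Gou\'er\'e and Th\'eret \cite{BGT}, who also prove that the limit of the ratio exists at low density.

\paragraph{Remark on optimality.}
Suppose that Theorem \ref{t:main} holds, for some exponent $A\ge1$, with a positively homogeneous functional $N(|\cR_1-\cR_2|)$ on the right-hand side. Take $\cR_1=0$ and $\cR_2=t\cR$. By Theorem \ref{t:order}, $tN(\cR)\ge c$ as soon as $t\lnorm{\cR}\ge1$. Hence $N\ge c\lnorm{\cdot}$, and the norm cannot be improved. On the other hand, our exponent $A$ is large, and we do not know whether one can take $A=1$. This would imply in particular $\mu(\lambda\nu)=O(\hat\lambda_c-\lambda)$ in every dimension.

\paragraph{Remark on earlier work.}
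On $\Z^d$, continuity of the time constant is classical \cite{CK,Kesten}. Lipschitz estimates are known for chemical distances and related models \cite{CD,CNN,DG}, for parameters which stay away from the critical one. For planar Bernoulli weights, the near-critical time constant is comparable to the inverse of the correlation length \cite{CCD}.

The greedy path estimate with the functional $\Phi$ is due to \cite{BSV2}, and we claim no novelty for it. It is natural to expect that, inserted in the arguments of \cite{GT17,GT22}, it relaxes \eqref{e:greedy} to $\Phi<\infty$ in Theorems \ref{t:gt17} and \ref{t:gt22}. This would leave in place the domination, the assumption $\mu(\hat\cR)>0$ and the unspecified constant. It would also give no necessary condition, because a greedy path may collect a large total radius from balls which overlap or force long detours.

\subsection{Organization of the paper}

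Section \ref{s:length} contains the bound on the length of geodesics, together with the estimates on which it relies. The results stated above are deduced in Section \ref{s:proofs}.

\section{Control on the length of a geodesic}\label{s:length}

\subsection{Chains, reduced chains, scales}

\paragraph{Conventions.}
If $\omega$ is a countable family of open balls, $\tau(\cdot\,;\omega)$ and $T(\cdot,\cdot\,;\omega)$ are defined with the union of these balls in place of $\Sigma$. They are non-increasing in $\omega$. The function $T(\cdot,\cdot\,;\omega)$ is a pseudo-metric bounded by the Euclidean distance, and is therefore continuous. The letter $Y$ stands for an almost surely finite non-negative random variable. It may change from line to line and depend on the measures and scales at hand, but it never depends on the path under consideration.

\paragraph{Chains.}
A {\em chain} of $\omega$ from $x$ to $y$ is a path $\pi$ with vertices $x=x_0,x_1,\dots,x_n,x_{n+1}=y$, where $n\ge0$ and $x_1,\dots,x_n$ are the centers of distinct balls $B_i=B(x_i,r_i)$ of $\omega$. With $r_0=r_{n+1}=0$ and $B_0=B_{n+1}=\emptyset$, set
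\[
r(\pi)=\sum_{i=1}^nr_i,\qquad\ttau(\pi)=\sum_{i=0}^n\big(|x_{i+1}-x_i|-r_i-r_{i+1}\big)_+ .
\]
The {\em free part} of the segment $[x_i,x_{i+1}]$ is its part outside $B_i\cup B_{i+1}$. Thus $\ttau(\pi)$ is the total free length of $\pi$; it is the local travel time of \cite{GT22}. The chain is {\em reduced} if $B_i\cap B_j=\emptyset$ whenever $|i-j|\ge2$.

\begin{lemma}\label{l:chain}
$T(x,y;\omega)$ is the infimum of $\ttau$ over the chains of $\omega$ from $x$ to $y$, and also over the reduced ones.
\end{lemma}

\begin{proof}
For a chain, $\tau(\pi;\omega)\le\ttau(\pi)$. Conversely, let $\gamma$ be a path from $x$ to $y$ and let $\epsilon>0$. Choose a finite $\omega'\subset\omega$ with $\tau(\gamma;\omega')\le\tau(\gamma;\omega)+\epsilon$. Let $B_1$ be a ball of $\omega'$ whose closure is met first by $\gamma$. Restart $\gamma$ from its last visit to $\overline{B_1}$, let $B_2$ be a remaining ball whose closure is met first, and continue until no ball is met. The pieces of $\gamma$ from $x$ to $\overline{B_1}$, from $\overline{B_1}$ to $\overline{B_2}$, and so on up to $y$, do not overlap in time and are not covered by $\omega'$. Each is at least as long as the corresponding term of $\ttau$. The resulting chain thus satisfies $\ttau(\pi)\le\tau(\gamma;\omega')$. Finally, if $B_i\cap B_j\neq\emptyset$ with $j\ge i+2$, deleting $x_{i+1},\dots,x_{j-1}$ does not increase $\ttau$.
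\end{proof}

This lemma and the continuity of $T$ ensure the measurability of the passage times, and of their extrema, used below.

\begin{lemma}\label{l:usc}
Let $\cR$ and $(\cR_n)_n$ be admissible maps with $\cR_n\to\cR$ almost everywhere. Then
\[
\limsup_nh_{\nu^{\cR_n}}(s)\le h_{\nu^\cR}(s)\ \text{ for all }s,\qquad\text{and}\qquad\limsup_n\mu(\cR_n)\le\mu(\cR).
\]
In particular $\mu(\cR_n)\to\mu(\cR)$ if moreover $\cR_n\le\cR$.
\end{lemma}

\begin{proof}
Almost surely, the radius attached to each point of $\Xi$ converges. A chain of $\xi^\cR$ is then a chain of $\xi^{\cR_n}$ for large $n$, and its free length converges. So $\limsup_nT(0,se_1;\xi^{\cR_n})\le T(0,se_1;\xi^\cR)$ by Lemma \ref{l:chain}. These variables are at most $s$, and Fatou's lemma gives the first claim. The others follow from the formula of Theorem \ref{t:kingman} and from monotonicity.
\end{proof}

\paragraph{Scales.}
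A ball has {\em type} $k\in\Z$ if its radius belongs to $[2^k,2^{k+1})$. Set
\[
\lambda_k=\nu\big([2^k,2^{k+1})\big),\qquad\phi_k=2^{kd}\lambda_k,\qquad\Psi(\nu)=\sum_{k\in\Z}\phi_k^\theta,\qquad\Psi^*(\nu)=\sum_{k\in\Z}\min(\phi_k,1)^\theta .
\]
We have $\bar\nu\ge\lambda_k$ on $[2^{k-1},2^k]$ and, as $\theta\le1$, $\bar\nu^\theta\le\sum_{j\ge k}\lambda_j^\theta$ on $[2^k,2^{k+1}]$. This gives the first pair of inequalities in
\begin{equation}\label{e:dyadic}
c\,\Psi(\nu)\le\Phi(\nu)\le C\,\Psi(\nu),\qquad\Psi^*(\nu)\ge\min(\Psi(\nu),1),
\end{equation}
and the last one is clear. Note also that $\Psi^*(\nu)$ is finite if and only if $\Psi(\nu)$ is finite.

\subsection{Main result}

\paragraph{Statement.}

\begin{theorem}\label{t:length}
There exist $A=A(d)\ge1$ and $C=C(d)$ with the following property. Let $\nu$ be a finite measure with bounded support such that $\mu=\mu(\nu)>0$. There is an almost surely finite random variable $Y$ such that every reduced chain $\pi$ of $\xi$ starting from $0$ satisfies
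\[
\ell(\pi)\le C\mu^{-A}\,\ttau(\pi)+Y .
\]
\end{theorem}

In particular, the length of a reduced geodesic from $0$ to $se_1$ is at most $(C\mu^{1-A}+o(1))s$. The bound does not depend on the size of the support, so that unbounded radii can later be handled by truncation.

\paragraph{Plan of the proof.}
Linear bounds on the length of geodesics are known from \cite{Kesten} on $\Z^d$ and from \cite{GT22} in our model. The proof in \cite{GT22} works at one sufficiently large scale, on which one has no quantitative control. Here we measure the length of $\pi$ at every dyadic scale, and we show that it can be multiplied by a constant only $O(1+\ln(1/\mu))$ times. Two things can make $\pi$ tortuous at scale $2^k$, and each of them lowers the time constant.

\begin{itemize}
\item The balls of type $k$ may be numerous. They lower the time constant by a factor $1-c\min(\phi_k,1)^\theta$, and these factors multiply. Hence $\Psi^*(\nu)\le C\ln(1/\mu)$ (Section \ref{s:gain}).
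\item Smaller balls may provide, with non-negligible probability, a very fast crossing of a cube of side $2^k$. A traveler can exploit such crossings, and this lowers the time per unit length by a constant factor. So this happens for at most $C\ln(1/\mu)$ values of $k$ (Section \ref{s:fast}).
\end{itemize}
The remaining scales form $O(1+\ln(1/\mu))$ intervals in which neither effect is significant. We show in Section \ref{s:two} that each interval, however long, costs only a constant factor. This last step uses the greedy path estimate of Section \ref{s:greedy}.

\subsection{Greedy paths}\label{s:greedy}

The next proposition is a point-to-point version of \cite[Theorem 3]{BSV2}. Its proof, by successive insertion of the points of each type, follows the method of that paper. We give it because we need the term $\ell(\pi)-|b|$, an error term which is uniform in the path, and all dimensions. We use the Mecke formula \cite[Theorem 4.4]{LP}: for a Poisson process of intensity $\lambda$ on $\R^d$, the expected sum of a function $f\ge0$ over the $m$-tuples of distinct points is $\lambda^m\int f$.

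\begin{prop}\label{p:greedy}
Let $\nu$ be a finite measure carried by $(0,\rho]$, let $K>0$ and $b\in\R^d$. There is a random variable $Y\ge0$ with $\E[Y]\le C\rho$ such that every chain $\pi$ of $\xi$ from $0$ to $b$ satisfies
\[
r(\pi)\le K\big(\ell(\pi)-|b|\big)+CK^{1-q}\,\Phi(\nu)\,\ell(\pi)+Y .
\]
\end{prop}

\begin{proof}
Let $k^*=\lfloor\log_2\rho\rfloor$. For a chain $\pi$ from $0$ to $b$, let $n_k$ be its number of balls of type $k$, let $\pi_k$ be the chain obtained by keeping only the balls of type at least $k$, and let $D_k=\ell(\pi_k)-\ell(\pi_{k+1})\ge0$. Thus $\sum_kD_k=\ell(\pi)-|b|$. Set
\[
\kappa_k=K2^{-k},\qquad\beta_k=C_1\lambda_k^\theta\kappa_k^{1-q},\qquad\text{so that}\qquad2^k\beta_k=C_1K^{1-q}\phi_k^\theta .
\]
For a unit vector $v$, let $F_k(w)=\exp(-\kappa_k(|w|-v\cdot w)-\beta_k|w|)\le1$. If $\lambda_k>0$, polar coordinates give
\[
\int_{\R^d}F_k\le C\int_0^\infty\frac{\alpha^{d-2}\,d\alpha}{(\beta_k+\kappa_k\alpha^2)^d}\le C\beta_k^{-(d+1)/2}\kappa_k^{-(d-1)/2}=\frac{C\,C_1^{-(d+1)/2}}{\lambda_k}.
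\]
We fix $C_1$ so large that $e\lambda_k\int F_k\le1/5$.

Consider a segment $[x,y]$, and let $v$ be a unit vector with $y-x=|y-x|v$. Insert $m\ge0$ points between $x$ and $y$, and call $w_0,\dots,w_m$ the increments of the new path. Its length is $\sum|w_i|$, and exceeds $|y-x|$ by $\sum(|w_i|-v\cdot w_i)$. Give this insertion the weight $e^m\prod_{i=0}^mF_k(w_i)$. Bounding the last factor by $1$, we see that the integral of the weight against $\lambda_k^m\,dw_0\cdots dw_{m-1}$, summed over $m$, is at most $\sum_m5^{-m}\le e^{1/4}$. This bound is obvious if $\lambda_k=0$.

Now condition on the balls of type larger than $k$, and fix a chain $\pi'$ from $0$ to $b$ made of $n'$ of them. It has $n'+1$ segments. By the Mecke formula,
\begin{equation}\label{e:insert}
\E\Big[\sum_{\pi}e^{n_k-\kappa_kD_k-\beta_k\ell(\pi)}\,\Big|\,\text{balls of type}>k\Big]\le e^{(n'+1)/4},
\end{equation}
where the sum runs over the chains with $\pi=\pi_k$ and $\pi_{k+1}=\pi'$. Define
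\[
\cZ_k=\sum_{\pi:\,\pi=\pi_k}\exp\Big(n_k-\frac14\sum_{j>k}(j-k)n_j-\sum_{j\ge k}\big(\kappa_jD_j+\beta_j\ell(\pi_j)\big)\Big).
\]
Using \eqref{e:insert} with $n'=\sum_{j>k}n_j$, we get $\E[\cZ_k]\le e^{1/4}\,\E[\cZ_{k+1}]$. As $\cZ_{k^*+1}=1$, Jensen's inequality yields $\E[\ln(1+\cZ_k)]\le1+(k^*+1-k)/4$. Therefore $Y_0=\sum_{k\le k^*}2^k\ln(1+\cZ_k)$ has mean at most $C\rho$.

Let $\pi$ be any chain from $0$ to $b$. Since $\pi_k$ provides one of the terms of $\cZ_k$,
\[
n_k\le\frac14\sum_{j>k}(j-k)n_j+\sum_{j\ge k}\big(\kappa_jD_j+\beta_j\ell(\pi)\big)+\ln(1+\cZ_k).
\]
Multiply by $2^k$ and sum over $k\le k^*$. As $\sum_{k<j}2^k(j-k)=\sum_{k\le j}2^k=2^{j+1}$, we obtain
\[
\sum_k2^kn_k\le\frac12\sum_j2^jn_j+2K\big(\ell(\pi)-|b|\big)+2C_1K^{1-q}\,\Psi(\nu)\,\ell(\pi)+Y_0 .
\]
Since $r(\pi)\le2\sum_k2^kn_k$, the result follows from \eqref{e:dyadic}, after replacing $K$ by $K/8$.
\end{proof}

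\begin{corollary}\label{c:greedy}
Let $\nu$ be a finite measure with bounded support. For every path $\gamma$ starting from $0$, the sum of the radii of the balls of $\xi$ centered on $\gamma$ is at most $C\,\Phi(\nu)^{1/q}\ell(\gamma)+Y$.
\end{corollary}

\begin{proof}
We may assume $\nu\neq0$. List these centers in the order of their first visit and return to $0$. This gives a chain from $0$ to $0$ of length at most $2\ell(\gamma)$. Apply Proposition \ref{p:greedy} with $b=0$ and $K=\Phi(\nu)^{1/q}$.
\end{proof}

\subsection{Upper bound on the time constant}\label{s:gain}

We add the balls one type at a time. Constructions over many scales give the lower bounds on last passage times in \cite{GGN,BSV1}. In our setting the gains have to multiply instead of adding up, and we obtain this by propagating an affine bound on $h_\nu$.

\begin{lemma}\label{l:gain}
Let $m,r>0$. Let $\nu$ and $\nu'$ be finite measures, with $\nu'$ carried by $[r,+\infty)$, and set $\phi=r^d\,\bar\nu'(r)$. If $h_\nu(s)\le m(s+r/4)$ for all $s\ge0$, then
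\[
h_{\nu+\nu'}(s)\le m'(s+r)\ \text{ for all }s\ge0,\qquad\text{where }m'=m\big(1-c\min(\phi,1)^\theta\big).
\]
\end{lemma}

\begin{proof}
We may assume $\phi>0$. Let $\xi$ and $\xi'$ be independent processes driven by $\nu$ and $\nu'$. Set $L=C_2\,r\min(\phi,1)^{-\theta}$ with $C_2\ge4$, and consider the cylinder
\[
[L/4,3L/4]\times\big\{y\in\R^{d-1}:|y|^2\le Lr/8\big\}.
\]
The mean number of centers of $\xi'$ in it is a constant times $\phi\,(L/r)^{(d+1)/2}$. We fix $C_2$ so that this mean is at least $1$. The cylinder then contains a center with probability at least $1/2$.

Condition on $\xi'$. Suppose that the cylinder contains a center $z$. Then $|z|$ and $|z-Le_1|$ are at least $r$, and their sum is at most $L+r/2$ because $\sqrt{a^2+y^2}\le a+y^2/(2a)$. Crossing $B(z,r)$ takes no time. So the conditional mean of $T(0,Le_1;\xi\cup\xi')$ is at most
\[
h_\nu(|z|-r)+h_\nu(|z-Le_1|-r)\le m(L-r).
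\]
If the cylinder contains no center, this conditional mean is at most $m(L+r/4)$. Hence
\[
h_{\nu+\nu'}(L)\le m(L-3r/8)=m'L,\qquad\text{where }m'=m\Big(1-\frac{3r}{8L}\Big)\ge\frac{29}{32}\,m .
\]
Write $s=nL+s'$ with $n$ an integer and $0\le s'<L$. By subadditivity,
\[
h_{\nu+\nu'}(s)\le m'nL+m(s'+r/4)\le m's+(m-m')L+\frac{mr}4=m's+\frac{5mr}8\le m'(s+r).\qedhere
\]
\end{proof}

\begin{prop}\label{p:gain}
Let $\nu$ and $\nu'$ be finite measures.
\begin{enumerate}
\item Let $m>0$ and $k_0\in\Z$. If $h_\nu(s)\le m(s+2^{k_0}/4)$ for all $s\ge0$ and $\nu'$ is carried by $[2^{k_0},+\infty)$, then $\mu(\nu+\nu')\le m\,e^{-c\Psi^*(\nu')}$.
\item We always have $\mu(\nu)\le e^{-c\Psi^*(\nu)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Either the even or the odd types carry at least half of $\Psi^*(\nu')$. Discard the other types, which can only increase the time constant. Apply Lemma \ref{l:gain} successively, for the remaining $k\ge k_0$ in increasing order, with $r=2^k$ and the restriction of $\nu'$ to $[2^k,2^{k+1})$. Since $r$ is multiplied by $4$ at each step, the conclusion of one step is the assumption of the next. After any number of steps, the slope obtained is an upper bound for $\mu(\nu+\nu')$. This proves Item 1.

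For Item 2, apply Item 1 with $m=1$ to the null measure and the restriction of $\nu$ to $[2^{k_0},+\infty)$, and let $k_0\to-\infty$.
\end{proof}

\subsection{Fast cubes are rare at most scales}\label{s:fast}

Let $k\in\Z$ and $L=2^k$. A {\em $k$-cube} is a set $Q=Lz+[0,L)^d$ with $z\in\Z^d$, and we then write $Q^+=Lz+[-L,2L]^d$. Let $\xi^{<L}$ be the family of the balls of $\xi$ of radius less than $L$. For $t\ge0$, the cube $Q$ is {\em $t$-fast} if
\[
T(Q,\partial Q^+;\xi^{<L})\le tL .
\]
A path can be stopped when it first hits $\partial Q^+$, so this event depends only on the balls of $\xi^{<L}$ which meet $Q^+$. We denote its probability by $f_k(t)$.

\begin{prop}\label{p:fast}
For every $\epsilon>0$ there is $C(d,\epsilon)$ such that, for every finite measure $\nu$ with $\mu=\mu(\nu)>0$,
\[
\#\{k\in\Z:f_k(\mu/10)>\epsilon\}\le C(d,\epsilon)\ln(1/\mu).
\]
\end{prop}

The principle that fluctuations at one scale force the mean time per unit length to decrease at larger scales appears in \cite{ADH}. We need a version of it which is uniform in $\nu$. We use the Harris--FKG inequality \cite[Theorem 20.4]{LP}: two bounded non-decreasing functions of a Poisson process are non-negatively correlated.

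\begin{proof}
For $O\subset\R^d$, let $\xi[O]$ be the family of the balls of $\xi$ contained in $O$. Let $p=2d$, let $\|\cdot\|_p$ be the norm of $L^p(\P)$, and set
\[
S(x,y)=T\big(x,y;\xi[B(x,2|x-y|)]\big),\qquad m_k=2^{-k}\|S(0,2^ke_1)\|_p .
\]
By Euclidean invariance, $\|S(x,y)\|_p=2^km_k$ whenever $|x-y|=2^k$. Since $S\ge T$, we have $\mu\le m_k\le1$. Since $S(0,2x)\le S(0,x)+S(x,2x)$, we have $m_{k+1}\le m_k$. Thus $a_k=\ln(1/m_k)$ is non-decreasing in $k$ and takes its values in $[0,\ln(1/\mu)]$.

\medskip\noindent
{\em Step 1: regular indices.} Call $k$ {\em regular} if $m_{k-j}\le2^{j/4}m_k$ for all $j\ge0$. There are at most $4\log_2(1/\mu)$ non-regular indices. Indeed, take a finite set of them. Its largest element $k$ comes with some $j\ge1$ such that $a_k-a_{k-j}>(j/4)\ln2$. Remove the elements which lie in $(k-j,k]$ and repeat. This covers the set by disjoint intervals, on which the increments of $(a_k)$ add up to at most $\ln(1/\mu)$. So the total length of these intervals is at most $4\log_2(1/\mu)$.

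\medskip\noindent
{\em Step 2: diameter of a ball.} For $x\in\R^d$ and $u=2^k$, let
\[
\Delta_k(x)=\sup\Big\{T\big(z,z';\xi[B(x,(\sqrt d+2)u)]\big):z,z'\in\overline{B(x,u)}\Big\}.
\]
We claim that
\begin{equation}\label{e:diam}
\|\Delta_k(x)\|_p\le C_3\,u\,m_k\qquad\text{if $k$ is regular.}
\end{equation}
For $j\ge0$, let $\cE_j$ be the set of oriented nearest-neighbor edges of the grid $x+2^{-j}u\Z^d$ inside the cube $x+[-u,u]^d$. It has at most $C2^{jd}$ elements. Given $z$ in this cube, round the coordinates of $z-x$ towards $0$ to get a point $z_j$ of the $j$-th grid, and set $z_{-1}=x$. Then $z_j\to z$, and $z_{j-1}$ is joined to $z_j$ by at most $d$ edges of $\cE_j$. By the triangle inequality and continuity,
\[
\Delta_k(x)\le2d\sum_{j\ge0}\max_{(y,y')\in\cE_j}S(y,y').
\]
Bounding the $p$-th power of each maximum by the sum of the $p$-th powers, we get
\[
\|\Delta_k(x)\|_p\le C\sum_{j\ge0}2^{jd/p}\,2^{-j}u\,m_{k-j}\le C\,u\,m_k\sum_{j\ge0}2^{-j/4},
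\]
which is \eqref{e:diam}.

\medskip\noindent
{\em Step 3: a detour through a fast crossing.} Fix an integer $i_1\ge2$ such that $\eta=2^{-i_1}$ satisfies $2C_3\eta\le1/10$. Let $H=3\sqrt d+2$, and let $K=2^{i_2}$, where the integer $i_2$ is large and depends only on $d$. Suppose that $f_k(\mu/10)>\epsilon$ and that $k-i_1$ is regular. Write
\[
L=2^k,\qquad u=\eta L,\qquad m=m_{k-i_1},\qquad b=KLe_1 .
\]

Fix a $k$-cube $Q$, and cover $Q^+$ by at most $C\eta^{-d}$ closed balls of radius $u$ centered in $Q^+$. If $Q$ is $(\mu/10)$-fast, two points of $Q^+$ at distance at least $L$ are joined in time at most $\mu L/10$, using only balls of $\xi^{<L}$ which meet $Q^+$. These balls are contained in $B(x,HL)$ for any $x\in Q^+$. By a union bound, there are deterministic points $x$ and $y$, with $w=|x-y|\in[L/2,3\sqrt d\,L]$, such that the event
\[
F=\Big\{T\big(\overline{B(x,u)},\overline{B(y,u)};\xi[B(x,HL)]\big)\le\mu L/10\Big\}
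\]
has probability at least $\delta=c\,\epsilon\,\eta^{2d}$. By Euclidean invariance we may assume that
\[
x=\frac{KL}2\,e_1+(H+1)L\,e_2,\qquad y=x+we_1 .
\]
For $K$ large enough,
\begin{equation}\label{e:detour}
|x|+|b-y|\le KL-w+L/10\le KL-4L/10 .
\end{equation}

We compare two routes from $0$ to $b$. For the first one, cut $[0,b]$ into segments of length $u$, and let $U$ be the sum of the corresponding variables $S$. Then $\|U\|_p\le mKL$. Moreover $U$ depends only on balls contained in the $(L/2)$-neighborhood of the line $\R e_1$, so it is independent of $F$.

For the second route, make $\lfloor|x|/u\rfloor$ steps of length $u$ from $0$ towards $x$, and $\lfloor|b-y|/u\rfloor$ such steps from $b$ towards $y$. They end in $B(x,u)$ and in $B(y,u)$ respectively. Let $V$ be the sum of the variables $S$ of all these steps, plus
\[
\Delta_{k-i_1}(x)+\mu L/10+\Delta_{k-i_1}(y).
\]
The variable $V$ is a bounded non-increasing function of $\xi$. By \eqref{e:diam}, \eqref{e:detour} and $\mu\le m$,
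\[
\|V\|_p\le m(KL-4L/10)+mL/10+2C_3um\le mKL\Big(1-\frac1{5K}\Big).
\]

For $K$ large enough, all the balls involved in $U$, $V$ and $F$ are contained in $B(0,2KL)$. Therefore $S(0,b)\le U$ always, and $S(0,b)\le V$ on $F$. The event $F$ is increasing. By independence and by the Harris--FKG inequality,
\[
\E[S(0,b)^p]\le\P(F^c)\,\E[U^p]+\P(F)\,\E[V^p]\le(mKL)^p\Big(1-\frac\delta{5K}\Big).
\]
The left-hand side is $(m_{k+i_2}KL)^p$. We have proved that
\begin{equation}\label{e:drop}
a_{k+i_2}-a_{k-i_1}\ge\frac\delta{5Kp}.
\end{equation}

\medskip\noindent
{\em Step 4: counting.} The differences $a_{k+i_2}-a_{k-i_1}$ are non-negative, and their sum over $k\in\Z$ is at most $(i_1+i_2)\ln(1/\mu)$. Hence \eqref{e:drop} holds for at most $C(d,\epsilon)\ln(1/\mu)$ values of $k$. Together with Step 1, this proves the proposition.
\end{proof}

\subsection{Comparison of the lengths at two scales}\label{s:two}

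For a chain $\pi$, let $N_k(\pi)$ be the number of $k$-cubes that it meets, and set
\[
\ell_k(\pi)=2^kN_k(\pi)\ \text{ for }k\in\Z,\qquad\ell_{-\infty}(\pi)=\ell(\pi),\qquad\ell_{+\infty}(\pi)=0 .
\]
Each $(k+1)$-cube is made of $2^d$ $k$-cubes, so
\begin{equation}\label{e:trivial}
\ell_k(\pi)\le2^{d-1}\ell_{k+1}(\pi)\qquad\text{for }k\in\Z .
\end{equation}

\begin{prop}\label{p:two}
There is $\epsilon_0=\epsilon_0(d)\in(0,1)$ with the following property. Let $\nu$ be a finite measure with bounded support, let $t\in(0,1]$, and let $-\infty\le k<k'\le+\infty$. Assume that
\[
\sum_{k\le j<k'}\phi_j^\theta\le\epsilon_0\qquad\text{and, if $k$ is finite,}\qquad f_k(t)\le\epsilon_0 .
\]
Then every reduced chain $\pi$ of $\xi$ starting from $0$ satisfies
\[
\ell_k(\pi)\le C\ell_{k'}(\pi)+\frac Ct\,\ttau(\pi)+Y .
\]
\end{prop}

\begin{proof}
Call a ball {\em small}, {\em medium} or {\em large} according to whether its type is less than $k$, in $[k,k')$, or at least $k'$. Let $W$ be the sum of the radii of the medium balls of $\pi$. The medium balls of $\xi$ are driven by a measure for which $\Phi\le C\epsilon_0$, by \eqref{e:dyadic}. Corollary \ref{c:greedy} thus gives
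\begin{equation}\label{e:medium}
W\le C\epsilon_0^{1/q}\,\ell(\gamma)+Y
\end{equation}
for every path $\gamma$ from $0$ which visits the centers of the medium balls of $\pi$.

For $1\le i\le n$, let $Z_i$ consist of the two segments $[x_{i-1},x_i]\cap B_i$ and $[x_i,x_{i+1}]\cap B_i$. Each has length at most $r_i$. The part of $\pi$ which is not free is covered by the $Z_i$.

\medskip\noindent
{\em Large balls.} There are none if $k'=+\infty$. Otherwise let $L'=2^{k'}$ and let $Q'$ be a $k'$-cube. A large ball which meets $Q'$ contains a ball of radius $L'$ lying in the $2L'$-neighborhood of $Q'$. As $\pi$ is reduced, the $B_i$ with indices of the same parity are pairwise disjoint. Comparing volumes, we see that at most $C$ large balls of $\pi$ meet $Q'$. Cutting the $Z_i$ along the $k'$-cubes, we conclude:
\begin{equation}\label{e:large}
\text{the $Z_i$ of the large balls split into at most $CN_{k'}(\pi)$ segments of length at most $\sqrt d\,L'$.}
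\end{equation}

\medskip\noindent
{\em The case $k=-\infty$.} There are no small balls, so \eqref{e:large} gives $\ell(\pi)\le\ttau(\pi)+2W+C\ell_{k'}(\pi)$. Use \eqref{e:medium} with $\gamma=\pi$. If $\epsilon_0$ is small enough then $2W\le\ell(\pi)/2+Y$, and the result follows.

\medskip\noindent
{\em The case where $k$ is finite.} Let $L=2^k$, let $\cC$ be the set of $k$-cubes met by $\pi$, and let $N=N_k(\pi)$ be its cardinality. Say that two cubes are adjacent if their closures intersect. Then $\cC$ is connected and contains $[0,L)^d$. We sort its cubes $Q$ into five classes, which may overlap.

\begin{enumerate}
\item {\em The chain does not meet $\partial Q^+$.} Then $0\in Q^+$, so there are at most $4^d$ such cubes.

\item {\em $Q$ is $t$-fast.} Cubes whose indices $z\in\Z^d$ are congruent modulo $5$ are $t$-fast independently of each other. There are at most $C^N$ connected sets of $N$ cubes containing $[0,L)^d$, and each has $2^N$ subsets. The probability that one of these sets contains $N/4$ or more $t$-fast cubes is thus at most $(2C)^N\epsilon_0^{N/(4\cdot5^d)}$. This is summable in $N$ if $\epsilon_0$ is small enough. By the Borel--Cantelli lemma, this class has at most $N/4+Y$ cubes.

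\item {\em $Q^+$ meets $Z_i$ for some large ball $B_i$.} A segment of length $l$ meets at most $C(1+l/L)$ of the sets $Q^+$. By \eqref{e:large}, this class has at most $C\ell_{k'}(\pi)/L$ cubes.

\item {\em $Q^+$ meets $Z_i$ for some medium ball $B_i$.} Medium radii are at least $L$, so this class has at most $CW/L$ cubes. Starting from $0$, go around a spanning tree of $\cC$ through the corners $Lz$ of its cubes. From each corner, make a round trip to each center of a medium ball of $\pi$ in that cube. There are at most $W/L$ such centers in all, so this path has length at most $C(LN+W)$. By \eqref{e:medium},
\[
W\le C\epsilon_0^{1/q}(LN+W)+Y .
\]
If $\epsilon_0$ is small enough, it follows that $W\le C\epsilon_0^{1/q}LN+Y$, and then that this class has at most $N/4+Y$ cubes.

\item {\em $Q$ belongs to none of the previous classes.} Then $\pi$ contains an arc inside $Q^+$ which joins $Q$ to $\partial Q^+$. The points of this arc which are not free lie in small balls. Its free length is therefore at least $T(Q,\partial Q^+;\xi^{<L})$, which exceeds $tL$. A point belongs to at most $4^d$ of the sets $Q^+$. So this class has at most $4^d\,\ttau(\pi)/(tL)$ cubes.
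\end{enumerate}
Adding up, we obtain
\[
N\le\frac N2+\frac{C\ell_{k'}(\pi)}L+\frac{C\,\ttau(\pi)}{tL}+Y .
\]
It remains to multiply by $2L$.
\end{proof}

\subsection{Proof of Theorem \ref{t:length}}

Set $\psi_j=\min(\phi_j,1)^\theta$ and $s_j=\sum_{i<j}\psi_i$. By Proposition \ref{p:gain}, $\sum_j\psi_j\le C\ln(1/\mu)$. Mark the integer $j$ if
\[
f_j(\mu/10)>\epsilon_0\qquad\text{or}\qquad\lfloor s_{j+1}/\epsilon_0\rfloor>\lfloor s_j/\epsilon_0\rfloor .
\]
By the bound just given and Proposition \ref{p:fast}, the number $M$ of marked integers is at most $C\ln(1/\mu)$.

The unmarked integers form at most $M+1$ maximal intervals $\{j\in\Z:k\le j<k'\}$, where $k$ and $k'$ may be infinite. On such an interval the $\psi_j$ add up to at most $\epsilon_0<1$, and in particular $\psi_j=\phi_j^\theta$. So Proposition \ref{p:two} applies to it with $t=\mu/10$. For a marked integer $k$ we use \eqref{e:trivial}, with $k'=k+1$. In both cases, for some $C_4\ge1$, every reduced chain from $0$ satisfies
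\[
\ell_k(\pi)\le C_4\big(\ell_{k'}(\pi)+\ttau(\pi)/\mu\big)+Y .
\]
At most $2M+1$ of these inequalities lead from $\ell_{+\infty}(\pi)=0$ to $\ell_{-\infty}(\pi)=\ell(\pi)$. Hence
\[
\ell(\pi)\le(2C_4)^{2M+1}\,\ttau(\pi)/\mu+Y\le C\mu^{-A}\,\ttau(\pi)+Y
\]
for some $A=A(d)\ge1$. \qed

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

Let $A$ be given by Theorem \ref{t:length}. Both $\mu(\cR_1)$ and $\mu(\cR_2)$ lie between $\mu(\max(\cR_1,\cR_2))$ and $\mu(\min(\cR_1,\cR_2))$, and the difference of these two maps is $|\cR_1-\cR_2|$. So we may assume $\cR_1\le\cR_2$. Replacing each $\cR_i$ by $\min(\cR_i,n)$ does not increase $\lnorm{\cR_2-\cR_1}$, and $\mu(\min(\cR_i,n))\to\mu(\cR_i)$ by Lemma \ref{l:usc}. So we may also assume that $\cR_2$ is bounded.

\medskip\noindent
{\em Step 1.} We show that, if $\mu(\cR_2)>0$, then
\begin{equation}\label{e:local}
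\mu(\cR_1)-\mu(\cR_2)\le C\mu(\cR_2)^{1-A}\,\lnorm{\cR_2-\cR_1}.
\end{equation}
Write $T_i(s)=T(0,se_1;\xi^{\cR_i})$. By Lemma \ref{l:chain}, there is a reduced chain $\pi$ of $\xi^{\cR_2}$ from $0$ to $se_1$ with $\ttau(\pi)\le T_2(s)+1$. Replace each of its radii by the corresponding radius in the first model, which may be zero. This increases $\ttau(\pi)$ by at most twice the sum of the differences of radii. The non-zero differences are radii of distinct balls of $\xi^{\cR_2-\cR_1}$ centered on $\pi$. By Corollary \ref{c:greedy} and then Theorem \ref{t:length},
\begin{align*}
T_1(s)&\le T_2(s)+1+C\lnorm{\cR_2-\cR_1}\,\ell(\pi)+Y\\
&\le T_2(s)+C\lnorm{\cR_2-\cR_1}\,\mu(\cR_2)^{-A}\,T_2(s)+Y,
\end{align*}
where $Y$ does not depend on $s$. Dividing by $s$ and using Theorem \ref{t:kingman}, we get \eqref{e:local}.

\medskip\noindent
{\em Step 2.} For $t\in[0,1]$, let $g(t)=\mu(\cR_1+t(\cR_2-\cR_1))$. This function is non-increasing. It is continuous by Item 2 of Theorem \ref{t:gt22}, since a bounded admissible map satisfies the greedy condition. If $t<t'$ and $g(t')>0$, then \eqref{e:local}, applied to the maps of parameters $t$ and $t'$, gives
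\[
g(t)^A-g(t')^A\le A\,g(t)^{A-1}\big(g(t)-g(t')\big)\le C\Big(\frac{g(t)}{g(t')}\Big)^{A-1}(t'-t)\,\lnorm{\cR_2-\cR_1}.
\]
Let $t_1$ be such that $g(t_1)>0$. Sum this inequality over a subdivision of $[0,t_1]$ whose mesh tends to $0$. The ratios $g(t)/g(t')$ tend to $1$ uniformly, so
\[
g(0)^A-g(t_1)^A\le C\,\lnorm{\cR_2-\cR_1}.
\]
If $g(1)>0$, take $t_1=1$. If $g(1)=0<g(0)$, let $t_1$ increase to the first zero of $g$. If $g(0)=0$, there is nothing to prove. \qed

\subsection{Proof of Corollaries \ref{c:main} and \ref{c:intensity}}

For $a\ge b\ge0$ we have $a^A-b^A\ge a^{A-1}(a-b)\ge(a-b)^A$. This gives Corollary \ref{c:main}.

A dilation of the space does not change the time constant, so $\mu(\lambda\nu)=\mu(\lambda^{1/d}\cR_\nu)$. The first claim of Corollary \ref{c:intensity} is then Theorem \ref{t:main}. The threshold $\hat\lambda_c$ is finite because the model percolates for large $\lambda$ \cite{MR}. By Theorem \ref{t:positive}, proved below, $\mu(\lambda\nu)=0$ for $\lambda>\hat\lambda_c$. By continuity $\mu(\hat\lambda_c\nu)=0$, and in particular $\hat\lambda_c>0$. Take $\lambda'=\hat\lambda_c$ and use $\hat\lambda_c^{1/d}-\lambda^{1/d}\le\hat\lambda_c^{1/d-1}(\hat\lambda_c-\lambda)$. \qed

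\subsection{Proof of Theorem \ref{t:positive}}

Assume $\mu(\nu)>0$. By Proposition \ref{p:gain}, $\Psi^*(\nu)$ is finite. Hence so are $\Psi(\nu)$ and $\Phi(\nu)$. If a path inside $\Sigma$ joins $B(0,r)$ to $B(0,2r)^c$, there are points $x$ and $y$ with $|x|=r$, $|y|=2r$ and $T(0,x)=T(0,y)$. By Theorem \ref{t:kingman}, almost surely this is impossible for large $r$. So $\nu$ is strongly subcritical.

Conversely, assume that $\nu$ is strongly subcritical and that $\Phi(\nu)<\infty$. We first check that $f_k(0)\to0$ as $k\to+\infty$. Let $L=2^k$ and let $Q$ be a $0$-fast $k$-cube. Only finitely many balls of $\xi^{<L}$ meet $Q^+$. By compactness and Lemma \ref{l:chain}, some chain from $\overline Q$ to $\partial Q^+$ has zero free length. Almost surely no two balls are tangent, so this chain lies in $\Sigma$, except perhaps for its endpoints. Cover $\overline Q$ by at most $C$ balls $B(v,L/4)$. For one of them, a path inside $\Sigma$ joins $B(v,L/4)$ to $B(v,L/2)^c$. The probability of this event tends to $0$ by assumption.

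We can therefore fix $k$ such that $\sum_{j\ge k}\phi_j^\theta\le\epsilon_0$ and $f_k(0)<\epsilon_0$. As $f_k$ is right-continuous, we can then fix $t\in(0,1]$ with $f_k(t)\le\epsilon_0$. For $n\ge2^k$, let $\nu_n$ be the restriction of $\nu$ to $(0,n)$. It has the same function $f_k$, so Proposition \ref{p:two} applies to it with $k'=+\infty$. A chain from $0$ to $se_1$ satisfies $\ell_k(\pi)\ge s$. By Lemma \ref{l:chain}, in the model driven by $\nu_n$,
\[
s\le\frac Ct\,T(0,se_1)+Y\qquad\text{for all }s .
\]
Hence $\mu(\nu_n)\ge t/C$ for all $n\ge2^k$, and Lemma \ref{l:usc} gives $\mu(\nu)\ge t/C>0$. \qed

\subsection{Proof of Theorem \ref{t:sequence}}

Write $\cR_n=\cR_{\nu_n}$ and $\cR=\cR_\nu$. By weak convergence, the total masses are bounded and $\bar\nu_n(r)\to\bar\nu(r)$ for all but countably many $r$. The generalized inverses then converge almost everywhere, that is, $\cR_n\to\cR$. Item 1 follows from Lemma \ref{l:usc}.

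Assume now $\mu(\nu)>0$, so that $\Phi(\nu)<\infty$. Let
\[
\Phi_M(\nu)=\int_M^\infty r^{q-1}\bar\nu(r)^\theta\,dr,\qquad\delta=\lim_{M\to\infty}\limsup_{n\to\infty}\Phi_M(\nu_n)\in[0,+\infty].
\]
For each $M$, dominated convergence shows that the part of the integral \eqref{e:Phi} over $(0,M)$ converges as $n\to\infty$. Hence $\liminf_n\Phi(\nu_n)\ge\Phi(\nu)$ and $\limsup_n\Phi(\nu_n)=\Phi(\nu)+\delta$. We thus have to prove that $\mu(\nu_n)\to\mu(\nu)$ if and only if $\delta=0$.

\medskip\noindent
{\em The case $\delta=0$.} Since $q\ge1$,
\[
\lnorm{\cR_n-\min(\cR_n,M)}^q=\int_0^\infty r^{q-1}\bar\nu_n(r+M)^\theta\,dr\le\Phi_M(\nu_n),
\]
and likewise for $\cR$. The maps $|\min(\cR_n,M)-\min(\cR,M)|$ are bounded by $M$, vanish outside a fixed bounded interval, and tend to $0$ almost everywhere. By dominated convergence, their norms tend to $0$. Three applications of Theorem \ref{t:main} give
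\[
\limsup_n\big|\mu(\nu_n)^A-\mu(\nu)^A\big|\le C\limsup_n\Phi_M(\nu_n)^{1/q}+C\,\Phi_M(\nu)^{1/q}.
\]
The right-hand side tends to $0$ as $M\to\infty$.

\medskip\noindent
{\em The case $\delta>0$.} Choose an increasing sequence $(n_j)_j$ with $\Phi_{2^j}(\nu_{n_j})\ge\min(\delta,1)/2$. Let $\nu_j^-$ and $\nu_j^+$ be the restrictions of $\nu_{n_j}$ to $(0,2^j)$ and to $[2^j,+\infty)$. We have $\Phi(\nu_j^+)\ge\Phi_{2^j}(\nu_{n_j})$. By \eqref{e:dyadic}, there is $\delta'>0$ such that $\Psi^*(\nu_j^+)\ge\delta'$ for all $j$.

Let $m>\mu(\nu)$, and fix $L$ with $h_\nu(L)<mL$. The measure $\nu_j^-$ is associated with the map $\cR_{n_j}\one_{\{\cR_{n_j}<2^j\}}$, which tends to $\cR$ almost everywhere. By Lemma \ref{l:usc}, $h_{\nu_j^-}(L)\le mL$ for large $j$. By subadditivity, for large $j$ and all $s\ge0$,
\[
h_{\nu_j^-}(s)\le ms+L\le m(s+2^j/4).
\]
Item 1 of Proposition \ref{p:gain} then gives $\mu(\nu_{n_j})\le m\,e^{-c\delta'}$. Letting $m$ decrease to $\mu(\nu)$, we find
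\[
\liminf_n\mu(\nu_n)\le e^{-c\delta'}\mu(\nu)<\mu(\nu).
\]
So $\mu(\nu_n)$ does not converge to $\mu(\nu)$. \qed

\subsection{Proof of Theorem \ref{t:order}}

The lower bound follows from Item 2 of Proposition \ref{p:gain} and from \eqref{e:dyadic}. For the upper bound, Lemma \ref{l:usc} allows us to assume that $\nu$ has bounded support. Apply Proposition \ref{p:greedy} with $K=1/4$ and $b=se_1$. Every chain $\pi$ from $0$ to $se_1$ satisfies
\[
\ttau(\pi)\ge\ell(\pi)-2r(\pi)\ge\frac s2+\Big(\frac12-C_5\Phi(\nu)\Big)\ell(\pi)-2Y_s,
\]
where $\E[Y_s]$ is bounded uniformly in $s$. If $C_5\Phi(\nu)\le1/2$, we use $\ell(\pi)\ge s$ and Lemma \ref{l:chain} to get
\[
h_\nu(s)\ge(1-C_5\Phi(\nu))s-2\E[Y_s],
\]
so that $1-\mu(\nu)\le C_5\Phi(\nu)$. Otherwise $1-\mu(\nu)\le1\le2C_5\Phi(\nu)$. \qed

\end{document}
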